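\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\newcommand{\ve}{\varepsilon}
\newcommand{\dg}{\dagger}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cA}{{\cal A}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \bf THE ANOMALOUS NON-LEPTONIC WEAK\\[5pt]
LAGRANGIAN BEYOND FACTORIZATION}\\[25pt]
{\bf ABSTRACT}
\end{center}
\noindent
The $O(p^4)$ $\Delta S=1$ Lagrangian of odd intrinsic parity is matched to the
four-quark Hamiltonian at next-to-leading order in $1/N_C$. Its non-factorizable
part reduces to four integrals over the momentum exchanged between the currents.
We show that the chiral anomaly fixes all four kernels at zero momentum, and we
calculate them. For the operator $Q_-$, the resulting long-distance correction
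enhances each anomalous coupling less than it enhances $G_8$. The penguin
operator $Q_6$, previously thought to have no factorizable part in this sector,
is found to have one. The results are applied to $K^+\to\pi^+\pi^0\gamma$.

\paragraph{1.}
The Wess--Zumino--Witten (WZW) functional \cite{WZW} gives the Green functions
of quark currents of odd intrinsic parity exactly at $O(p^4)$. A non-leptonic
weak operator is a product of two currents at one point. Its matrix elements
therefore involve all momentum scales, and one has to ask how much of them the
anomaly still determines.

We work in the chiral limit and use the notation of Refs.~\cite{GL,BEP}:
\begin{equation}
{\cal L}_2=\frac{F^2}{4}\la L_\mu L^\mu+\chi U^\dg+\chi^\dg U\ra ,\qquad
L_\mu=iU^\dg(\partial_\mu U-ir_\mu U+iUl_\mu),
\end{equation}
with $\chi=2B_0(s+ip)$ and $F\simeq93$ MeV. We write $F_L^{\mu\nu}$ for the field
strength of $l_\mu$. The symbol $F_R^{\mu\nu}$ denotes the field strength of $r_\mu$
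\emph{conjugated} as $U^\dg(\cdots)U$. Duals are
$\wt F^{\mu\nu}=\ve^{\mu\nu\alpha\beta}F_{\alpha\beta}$. In the physical
applications the only external field is the photon.

The weak Hamiltonian is $(G_F/\sqrt2)V_{ud}V_{us}^*\sum_iC_iQ_i+{\rm h.c.}$, with
\begin{equation}
\begin{aligned}
Q_1&=4(\ol s_L\gamma^\mu d_L)(\ol u_L\gamma_\mu u_L),&
Q_2&=4(\ol s_L\gamma^\mu u_L)(\ol u_L\gamma_\mu d_L),\\
Q_3&=4\textstyle\sum_q(\ol s_L\gamma^\mu d_L)(\ol q_L\gamma_\mu q_L),&
Q_4&=4\textstyle\sum_q(\ol s_L\gamma^\mu q_L)(\ol q_L\gamma_\mu d_L),\\
Q_5&=4\textstyle\sum_q(\ol s_L\gamma^\mu d_L)(\ol q_R\gamma_\mu q_R),&
Q_6&=-8\textstyle\sum_q(\ol s_Lq_R)(\ol q_Rd_L).
\end{aligned}
\end{equation}
For large $N_C$, $C_2$ is $O(1)$ and the other coefficients are at most
$O(1/N_C)$. Electroweak penguins are not considered. The octet Lagrangian of
$O(p^2)$ is $G_8F^4\la\lambda L_\mu L^\mu\ra+{\rm h.c.}$, where
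$\lambda=(\lambda_6-i\lambda_7)/2$ and $G_8=-(G_F/\sqrt2)V_{ud}V_{us}^*\,g_8$.
Experimentally $g_8\simeq5$ at this order.

\paragraph{2.}
The left-handed currents derived from ${\cal L}_2$ and from the WZW functional
are $-F^2L^\mu/2$ and $\cJ^\mu/16\pi^2$, where $\cJ=\cJ_1+\cJ_2+\cJ_3$ and
\begin{equation}
\cJ_1^\mu=i\ve^{\mu\nu\alpha\beta}L_\nu L_\alpha L_\beta,\qquad
\cJ_2^\mu=\{\wt F_L^{\mu\nu},L_\nu\},\qquad
\cJ_3^\mu=\tfrac12\{\wt F_R^{\mu\nu},L_\nu\}.
\label{cur}
\end{equation}
The anomalous current also contains a polynomial in $l,r$ \cite{BZ}. It vanishes
for external photons when the vector currents are conserved \cite{BEP}. The most
general octet Lagrangian of $O(p^4)$ with an $\ve$ tensor is then \cite{BEP,EKW}
\begin{equation}
{\cal L}=\frac{G_8F^2}{16\pi^2}\sum_{i=1}^4a_iE_i+{\rm h.c.},
\label{Lodd}
\end{equation}
\begin{align*}
E_1&=2i\ve^{\mu\nu\alpha\beta}\la\lambda L_\mu\ra\la L_\nu L_\alpha L_\beta\ra,&
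E_2&=\la\lambda[\wt F_R^{\mu\nu},L_\mu L_\nu]\ra,\\
E_3&=3\la\lambda L_\mu\ra\la(\wt F_L+\wt F_R)^{\mu\nu}L_\nu\ra,&
E_4&=\la\lambda L_\mu\ra\la(\wt F_L-\wt F_R)^{\mu\nu}L_\nu\ra .
\end{align*}
The $a_i$ are proportional to the couplings $N_{28},\dots,N_{31}$ of
Ref.~\cite{EKW}.

Extending work of Cheng \cite{Cheng}, Bijnens, Ecker and Pich \cite{BEP} showed
that the factorized operator $Q_-=Q_2-Q_1$ gives $a_1=\dots=a_4=1$. They left the
non-factorizable terms undetermined, and they concluded that $Q_6$ has no
factorizable contribution to (\ref{Lodd}). Later estimates of the $a_i$ use
resonance exchange with a factorization ansatz \cite{DP} or holographic models
\cite{CCD}.

More is known for normal parity. There the non-factorizable terms have been
expressed as integrals over a two-current correlator, whose low-momentum limit
follows from chiral symmetry \cite{BBG,BGK,BP,HPR}. The factorized $Q_6$ has been
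obtained from the strong Lagrangians of $O(p^4)$ and $O(p^6)$ \cite{CFG,CENP}. We
take both ideas from these papers. To our knowledge neither has been worked out
for odd intrinsic parity, and doing so is the purpose of this letter.

\paragraph{3.}
Let $J^a_\mu=\ol q_L\gamma_\mu t^aq_L$. Following Refs.~\cite{BGK,BP}, we define
the product of two currents by a cutoff on the momentum that flows between them:
\begin{equation}
O=\int d^4y\,\hat f(y)\;T\,J^a_\mu(y/2)\,J^{b\mu}(-y/2).
\label{Odef}
\end{equation}
Here $\hat f$ is the Fourier transform of a cutoff function $f(Q^2)$ with
$f(0)=1$. Both currents are parallel transported to the origin along the straight
line, using $l_\mu$. The $C_i$ are understood in this scheme, which is related to
$\ol{\rm MS}$ perturbatively \cite{BP}. The tensor $t^a\otimes t^b$, or a sum of
such tensors, is assumed invariant under the external field $l_\mu$. This holds
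for the neutral operators $Q_i$ in a photon field.

In a background of soft fields, $O$ has a disconnected and a connected part. The
first is the product of the currents, and $f$ modifies its odd part only at
$O(p^6)$. The second is the non-factorizable part. If $S$ is the effective action
with the modes of momentum $k$ integrated out, then
\begin{equation}
O_{\rm conn}=-i\int\frac{d^4k}{(2\pi)^4}\,f\,
\frac{\delta^2S}{\delta l^a_\mu\,\delta l^{b\mu}}
=\int\frac{Q^2dQ^2}{16\pi^2}\,f\,
\frac{\delta^2S}{\delta l^a_\mu\,\delta l^{b\mu}},\qquad Q^2=-k^2 .
\label{conn}
\end{equation}
The integrand is expanded in the soft momenta at fixed $Q^2$ and averaged over
the directions of $k$.

It is convenient to use matrix-valued differential forms:
\begin{equation}
\alpha=-il,\quad\beta=U^\dg(d-ir)U,\quad\theta=\beta-\alpha=-iL,\quad
P=d\alpha+\alpha^2,\quad R=d\beta+\beta^2 .
\end{equation}
Let $D$ and $D'$ be the covariant derivatives built from $\alpha$ and $\beta$.
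Then
\begin{equation}
D\theta=R-P-\theta^2,\qquad DP=0,\qquad DR=[R,\theta].
\label{str}
\end{equation}
With $dx^\mu dx^\nu dx^\alpha dx^\beta=\ve^{\mu\nu\alpha\beta}d^4x$ and
$\kappa=-i/8\pi^2$, Eq.~(\ref{cur}) states that
$\delta S_{WZW}=\kappa\int\la\delta\alpha\,j\ra$ up to the polynomial, where
$j=j_1+j_2+j_3$ and
\begin{equation}
j_1=-\tfrac12\theta^3,\qquad j_2=\{P,\theta\},\qquad j_3=\tfrac12\{R,\theta\}.
\end{equation}

At leading order in $1/N_C$ the connected part has one quark loop. It is thus a
sum of single traces $\la t^aX_1t^bX_2\ra$, symmetric in $a,b$. At $O(p^4)$ the
$\ve$ tensor uses up all four indices. By (\ref{str}), $X_1$ and $X_2$ are
therefore exterior polynomials in $\theta,P,R$, of total degree four.

Under CP, each of $\theta,\theta^2,P,R$ goes into minus its transpose, and the
orientation is reversed. This leaves the following possibilities.
\begin{itemize}
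\item Degrees $(1,3)$: only $\theta\otimes j_n$ with $n=1,2,3$.
\item Degrees $(2,2)$: none.
\item Degrees $(0,4)$: the commutators $[\theta^2,R]$, $[\theta^2,P]$ and $[P,R]$.
The last two drop out, since $P$ commutes with $t^at^b$ and $t^bt^a$.
\end{itemize}
Through next-to-leading order, the odd part of $O$ is consequently
\begin{multline}
O=-\frac{F^2}{32\pi^2}\Big\{\la t^aL_\mu\ra\la t^b\cJ^\mu\ra
+\sum_{n=1}^3I_n\la t^aL_\mu t^b\cJ_n^\mu\ra\\
+\tfrac12I_P\la t^at^b[L_\mu L_\nu,\wt F_R^{\mu\nu}]\ra
+(a\leftrightarrow b)\Big\},
\label{gen}
\end{multline}
\begin{equation}
I_n=\frac1{(4\pi F)^2}\int_0^\infty dQ^2\,f(Q^2)\,c_n(Q^2),\qquad n=1,2,3,P.
\label{In}
\end{equation}
Zweig-suppressed corrections to a singlet current are left aside here and
discussed in Section 6. The kernels $c_n$ are QCD correlation functions,
independent of the number of flavours. The kernel $c_P$ describes penguin
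contractions.

\paragraph{4.}
We now calculate $c_n(0)$. At small $Q^2$ the correlator is given by tree graphs
with Goldstone exchange and one WZW vertex. Loops and higher-order vertices are
suppressed by powers of $Q^2$, up to logarithms.

The normal-parity part of the correlator could reach the odd sector at this order
only through the equation of motion, that is, through a term
$\la\{t^a,t^b\}D^\mu L_\mu\ra$. Such a term is CP-odd and hence absent.

Put $\alpha\to\alpha+x$ and $U\to Ue^\eta$. Then
$\theta\to\theta-x+D'\eta+\frac12[D'\eta,\eta]+\dots$, and the quadratic part of
${\cal L}_2$ is
\begin{equation}
-\frac{F^2}4\la D_\mu\eta\,D'^\mu\eta-2x^\mu D'_\mu\eta+x_\mu x^\mu\ra .
\label{S2}
\end{equation}
It is stationary for
\begin{equation}
\eta=\Delta^{-1}D'_\mu x^\mu,\qquad\Delta=\tfrac12\{D_\mu,D'^\mu\}.
\label{eta}
\end{equation}
To first order in the anomaly, we need the second variation of $S_{WZW}$
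evaluated on (\ref{eta}).

Write the first variation with respect to $\eta$ as $\kappa\int\la\eta\cA\ra$.
The gauge variation of $S_{WZW}$ does not depend on $U$. It follows that $\cA$ is
covariant and that $\cA-Dj$ is independent of $U$, hence a multiple of $P^2$.
Parity requires symmetry under $P\leftrightarrow R$, $\theta\to-\theta$, which
fixes the multiple. Using (\ref{str}), one recovers the familiar form of the
anomaly,
\begin{equation}
\cA=Dj+3P^2=P^2+R^2+\tfrac12\{P,R\}-\tfrac12\{\theta^2,P+R\}
-\tfrac12\theta(P+R)\theta+\tfrac12\theta^4 .
\label{A}
\end{equation}
The quadratic part of $S_{WZW}$ is
$\kappa\int\la\eta\,\delta_x\cA+\frac12\eta\,\delta_\eta\cA\ra$, plus terms
without $\eta$. In the latter, both indices of $x_\mu x_\nu$ are contracted with
the $\ve$ tensor, so they vanish in (\ref{conn}). This disposes of all
non-covariant terms.

Since the form (\ref{gen}) is known, the kernels can be read off from special
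backgrounds. We take constant fields that are block diagonal in flavour space.
The first block is a single flavour, on which $\alpha=0$ and $\theta$ is a
numerical one-form $\omega$. On the second block, $\alpha$ and $\theta$ are
arbitrary constant matrices. The generators $t^a,t^b$ connect the two blocks, and
their indices in the second block are contracted with a matrix $\tau$ that
commutes with $\alpha$. Two cases suffice:
\begin{enumerate}
\item[(a)] $\tau=1$, terms linear in $\omega$. The forms $\la\theta^3\ra$,
$\la P\theta\ra$, $\la R\theta\ra$ are independent, so this gives $c_1,c_2,c_3$.
\item[(b)] $\omega=0$. For generic $\alpha,\theta,\tau$ one has
$\la\tau[\theta^2,R]\ra\neq0$, so this gives $c_P$.
\end{enumerate}

From now on $x,\eta$ denote the off-diagonal column vectors and
$\bar x,\bar\eta$ the row vectors. On columns, $D=d+\alpha$ and $D'=D+\phi$ with
$\phi=\theta-\omega$. The column part of the variation of (\ref{A}) is
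$\delta\cA=Y\delta P+Y'\delta R+Z\delta\theta$, where
\begin{equation}
\begin{aligned}
Y&=P+\tfrac12R-\tfrac12\theta^2-\tfrac12\theta\omega,\qquad
Y'=R+\tfrac12P-\tfrac12\theta^2-\tfrac12\theta\omega,\\
Z&=\tfrac12\left[\theta^3-\{P+R,\theta\}+(P+R-\theta^2)\omega\right].
\end{aligned}
\label{YZ}
\end{equation}
Hence $\delta_x\cA=(YD-Z)x$ and $\delta_\eta\cA=(Y'R+ZD')\eta$. The terms with
rows and columns interchanged are the CP images of these.

Insert (\ref{eta}) and $\bar\eta=-\bar x^\mu D'_\mu\Delta^{-1}$, and recall that
$x=-i\delta l$. The second derivative in (\ref{conn}) becomes the CP-even part of
$\kappa\la\tau M\ra$, with $M=2M_1+M_2$ and
\begin{equation}
M_1=-D'\Delta^{-1}(YD-Z),\qquad
M_2=D'_\mu\Delta^{-1}(Y'R+ZD')\Delta^{-1}D'^\mu .
\end{equation}
The sign of $M_1$ comes from moving the differential of $x$ to the left of a
three-form. Since $\kappa\,\theta j_n=L_\mu\cJ_n^\mu\,d^4x/16\pi^2$ and
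$\kappa[\theta^2,R]=[L_\mu L_\nu,\wt F_R^{\mu\nu}]\,d^4x/16\pi^2$, comparison
with (\ref{gen}) gives
\begin{equation}
k^2\la\tau M\ra_{\rm CP\ even}=\tfrac12\sum_{n=1}^3c_n(0)\,\omega\la\tau j_n\ra
+\tfrac14c_P(0)\la\tau[\theta^2,R]\ra
\label{match}
\end{equation}
in both cases.

To evaluate $M$, set $\partial_\mu\to ik_\mu$. All four background vectors must
end up in the $\ve$ tensor. Their mutual scalar products can therefore be
dropped. At most one $k$ can enter the $\ve$ tensor, so only the first order in
$k\cdot\alpha$ and $k\cdot\phi$ is needed. With $\gamma=2\alpha+\phi$ the rules are
\begin{equation}
\Delta^{-1}\to-\frac1{k^2}\Big(1+\frac{ik\cdot\gamma}{k^2}\Big),\qquad
f\to f\Big(1+\frac{2ik\cdot\alpha}{k^2}\Big),\qquad
k_\mu k_\nu\to\frac{k^2}4g_{\mu\nu}.
\label{rules}
\end{equation}
The second rule accounts for the parallel transport. This shifts $k$ to
$k-i\alpha$ in the argument of $f$, and we have used
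$\int Q^2dQ^2f'=-\int dQ^2f$. We obtain
\begin{align}
k^2M_1&=\big(\alpha+\phi-\tfrac14\gamma-\tfrac12\alpha\big)(Y\alpha-Z)
+\tfrac14\big[2\alpha(\alpha+\phi)-(\alpha+\phi)\gamma\big]Y\nonumber\\
&\simeq-\tfrac34\phi Z-\tfrac14\big(2\{\alpha,\phi\}+\phi^2\big)Y,\label{M1}\\
k^2M_2&=-Y'R-Z(\alpha+\phi)-\tfrac34\alpha Z+\tfrac14Z\alpha
\;\simeq\;-Y'R-Z\phi .\label{M2}
\end{align}
The sign $\simeq$ means equality inside $\la\tau\cdots\ra$, where $\alpha$ may be
moved cyclically. Because $2\{\alpha,\phi\}+\phi^2=2R-2P-\theta^2$, the result is
covariant:
\begin{equation}
k^2M\simeq-\tfrac32\phi Z-Z\phi-\tfrac12(2R-2P-\theta^2)Y-Y'R .
\label{M}
\end{equation}

In case (a), the terms linear in $\omega$ satisfy
$\la\phi Z\ra=-\la Z\phi\ra=\frac12\omega\la(P+R)\theta\ra$. Thus
\begin{equation}
k^2\la M\ra=-\omega\big\la\big[\tfrac14(P+R)+\tfrac14(2R-2P-\theta^2)
+\tfrac12R\big]\theta\big\ra
=\tfrac14\,\omega\la\theta^3+P\theta-5R\theta\ra .
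\end{equation}
In case (b), the CP-even parts of the terms in (\ref{M}) are
\begin{equation}
\begin{aligned}
-\tfrac32\theta Z-Z\theta&\to\tfrac18[\theta^2,P+R],\\
-\tfrac12(2R-2P-\theta^2)Y&\to-\tfrac18[\theta^2,R]+\tfrac12[\theta^2,P]
+\tfrac34[P,R],\\
-Y'R&\to\tfrac14[\theta^2,R]-\tfrac14[P,R].
\end{aligned}
\end{equation}
As $\tau$ commutes with $P$, their sum gives $\frac14\la\tau[\theta^2,R]\ra$.
Equation (\ref{match}) now yields our main result, the low-energy theorem
\begin{equation}
c_1(0)=-1,\qquad c_2(0)=\frac14,\qquad c_3(0)=-\frac52,\qquad c_P(0)=1 .
\label{thm}
\end{equation}

If $t^a$ and $t^b$ are traceless, (\ref{eta}) implies $\la\eta\ra=0$, and the
singlet meson is never exchanged. In that case, which includes $Q_2$, the limit
(\ref{thm}) is exact also at $N_C=3$. If a current has a singlet component,
$N_C\to\infty$ has to be taken before $Q^2\to0$.

\paragraph{5.}
The calculation admits several checks. Gauge covariance of $\cA$ requires
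$YP+Y'R+Z\phi=\cA$, and (\ref{YZ}) satisfies this. The cancellation of the
non-covariant terms in (\ref{M1}) and (\ref{M2}) tests the rules (\ref{rules}).

For normal parity and $\alpha=0$, one has
$D'_\mu\Delta^{-1}D'^\mu\to1-3\phi_\mu\phi^\mu/4k^2$. With a sharp cutoff at
$Q=\Lambda$ and
\begin{equation}
\xi=\Lambda^2/(4\pi F)^2,
\end{equation}
Eqs.~(\ref{conn}) and (\ref{S2}) give
\begin{equation}
O=\frac{F^4}4\Big\{\la t^aL_\mu\ra\la t^bL^\mu\ra-3\xi\la t^aL_\mu t^bL^\mu\ra
+\tfrac32\xi\la\{t^a,t^b\}L_\mu L^\mu\ra\Big\}.
\label{even}
\end{equation}
These are the known coefficients \cite{BGK,BP,HPR}.

A further check concerns the anomalous vertex itself. The same rules give
\[
k^4\Delta^{-1}(Y'R+ZD')\Delta^{-1}\simeq Y'R+\tfrac34Z\phi+\tfrac14\phi Z .
\]
For $\omega=0$ the CP-even part of this expression is
$\frac18[\theta^2,P-R]+\frac14[P,R]$. The trace of its part linear in $\omega$ is
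$\frac14\omega\la\theta(R-P)\ra$. Now restore the scalar source and expand the
one-loop action $i\,{\rm Tr}\ln[\Delta+\chi_+/4+2\kappa(Y'R+ZD')/F^2]$. The
divergence linear in $\chi_+$ is
\begin{equation}
\frac1{16\pi^2(d-4)}\,\frac{N_fO_2^W+2O_3^W+\frac12N_fO_{11}^W}{128\pi^2F^2},
\end{equation}
with the operators defined in (\ref{OW}) below. This agrees in sign and magnitude
with Eq.~(3.12) of Ref.~\cite{BGT}. The additional $1/N_f$ terms there arise
because that calculation uses $SU(N_f)$ rather than $U(N_f)$.

\paragraph{6.}
At the same order in $1/N_C$ as the $I_n$ we need the factorized penguin
operators. The scalar densities in $Q_6$ are $-2B_0\,\delta S/\delta\chi$ and
$-2B_0\,\delta S/\delta\chi^\dg$. The WZW functional does not contain $\chi$, as
noted in Ref.~\cite{BEP}. This, however, only excludes an odd density of
$O(p^2)$. The densities start at $O(p^0)$, so the odd part of $Q_6$ at $O(p^4)$
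comes from the strong Lagrangian of $O(p^6)$.

Take one density from ${\cal L}_2$. The product is then $-8B_0^2F^2$ times the
part of the higher-order Lagrangian linear in the sources, evaluated at
$\chi=U\lambda$ and $\chi^\dg=\lambda U^\dg$. With $U=u^2$ and
$\chi_\pm=u^\dg\chi u^\dg\pm u\chi^\dg u$, this amounts to
\begin{equation}
\chi_+\to2u\lambda u^\dg,\qquad\chi_-\to0 .
\label{sub}
\end{equation}
At $O(p^2)$ this rule reproduces the known term $-16L_5B_0^2C_6/F^2$ in $g_8$
\cite{CFG,HPR}.

In the complete odd Lagrangian of $O(p^6)$, $\sum_iC_i^WO_i^W$, exactly three
monomials contain $\chi_+$ \cite{BGT}:
\begin{equation}
\begin{gathered}
O_2^W=\ve^{\mu\nu\alpha\beta}\la\chi_+[f_{-\mu\nu},u_\alpha u_\beta]\ra,\qquad
O_3^W=\ve^{\mu\nu\alpha\beta}\la\chi_+u_\mu\ra\la u_\nu f_{-\alpha\beta}\ra,\\
O_{11}^W=i\ve^{\mu\nu\alpha\beta}\la\chi_+[f_{+\mu\nu},f_{-\alpha\beta}]\ra .
\end{gathered}
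\label{OW}
\end{equation}
Here $u_\mu=uL_\mu u^\dg$ and $f_\pm=u(F_L\pm F_R)u^\dg$. Operators eliminated
with the equation of motion only shift terms with $\chi_-$ and do not matter. For
photons $[\lambda,F_L]=0$, and (\ref{sub}) turns the three monomials into
$-2E_2$, $2E_4$ and $0$. Therefore
\begin{equation}
Q_6({\rm fact})=16B_0^2F^2\left(C_2^WE_2-C_3^WE_4\right).
\label{Q6}
\end{equation}

The coupling $C_2^W$ is $O(N_C)$, and no symmetry requires it to vanish. The
double-trace coupling $C_3^W$ is subleading. Taken alone, $Q_6$ gives
\begin{equation}
a_2=-16\pi^2F^2C_2^W/L_5,\qquad a_1=a_3=a_4=0\qquad(N_C\to\infty),
\end{equation}
in which the quark condensate has cancelled. For orientation, the model value
$|C_2^W|=1.4\times10^{-3}$ GeV$^{-2}$ \cite{JW} and $L_5=10^{-3}$ \cite{CENP}
correspond to $|a_2|\simeq2$.

For the current--current operators, define
$K_n=-2\la t^aL_\mu\ra\la t^b\cJ_n^\mu\ra+(a\leftrightarrow b)$. In units of
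$F^2/16\pi^2$, Eq.~(\ref{gen}) gives
\begin{equation}
\begin{aligned}
Q_1&=\textstyle\sum_n\big(K_n[Q_1]+I_nK_n[Q_2]\big),\\
Q_2&=\textstyle\sum_n\big(K_n[Q_2]+I_nK_n[Q_1]\big)+I_PE_2 .
\end{aligned}
\label{Q12}
\end{equation}
The flavour tensors of $Q_1$ and $Q_2$ have octet parts $(3Q_3-2Q_4)/5$ and
$(3Q_4-2Q_3)/5$, and equal 27-plet parts. From (\ref{cur}), for $n=1,2,3$,
\begin{equation}
K_n[Q_3]=-\big(E_1,\ \tfrac23E_3+2E_4,\ \tfrac13E_3-E_4\big),\qquad
K_n[Q_4]=(0,\ 0,\ E_2).
\end{equation}
The right-handed anomalous current follows from (\ref{cur}) by
$F_L\leftrightarrow F_R$, so that $Q_5({\rm fact})=-(E_1+E_3-E_4)$.

With $C_A=(3C_2-2C_1)/5$ and $C_B=(2C_2-3C_1)/5$, we arrive at
\begin{equation}
\begin{aligned}
g_8a_1&=C_B-C_AI_1-C_3-C_5,\\
g_8a_2&=C_A-C_BI_3+C_2I_P+C_4+256\pi^2B_0^2C_2^WC_6,\\
g_8a_3&=C_B-\tfrac13C_A(2I_2+I_3)-C_3-C_5,\\
g_8a_4&=C_B-C_A(2I_2-I_3)-C_3+C_5 .
\end{aligned}
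\label{final}
\end{equation}
The three 27-plet couplings are proportional to $(C_1+C_2)(1+I_n)$.

The corrections to (\ref{final}) are $O(1/N_C^2)$. They include $C_3^W$ and the
non-factorizable parts of $Q_3,\dots,Q_6$. They also include the
Zweig-suppressed terms in the singlet axial current \cite{KL}, which affect $a_4$
but do not occur for $Q_2$.

Whatever the shape of the kernels, the penguin contraction and $Q_6$ enter only
$a_2$. The integrals in $a_1,a_3,a_4$ are those of the 27-plet.

The behaviour of the kernels at large $Q^2$ follows from the one-loop mixing
\cite{BBL}, which for large $N_C$ reads
\[
\mu\,dQ_2/d\mu=-(\alpha_s/4\pi)\big[6Q_1+\tfrac23(Q_4+Q_6)\big].
\]
Comparing with (\ref{In}), (\ref{Q6}) and (\ref{Q12}), we find
\begin{equation}
c_{1,2,3}\to-\frac{12\pi\alpha_sF^2}{Q^2},\qquad
c_P\to-\frac{4\pi\alpha_sF^2}{3Q^2}\left(1+256\pi^2B_0^2C_2^W\right).
\label{UV}
\end{equation}
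Both ends of each kernel are thus determined.

By (\ref{thm}), momenta below a small scale $\Lambda$ contribute $c_n(0)\,\xi$ to
$I_n$. For the operator $Q_-$ ($C_2=-C_1=1$), Eqs.~(\ref{even}) and (\ref{final})
then give, to first order in $\xi$,
\begin{equation}
g_8=1+\tfrac92\xi,\qquad
g_8\,(a_1,a_2,a_3,a_4)=\big(1+\xi,\ 1+\tfrac72\xi,\ 1+\tfrac23\xi,\ 1-3\xi\big).
\label{Qminus}
\end{equation}
The equality of the $a_i$ is lost. All four move below one, with slopes $-7/2$,
$-1$, $-23/6$ and $-15/2$. The long-distance mechanism that enhances $g_8$ acts
strongly on $g_8a_2$, weakly on $g_8a_1$ and $g_8a_3$, and with the opposite sign
on $g_8a_4$.

\paragraph{7.}
At $O(p^4)$ the magnetic amplitude of $K^+\to\pi^+\pi^0\gamma$ is
\begin{equation}
M=-\frac{eG_8M_K^3}{4\pi^2F}\,A,\qquad A=2+\frac{3m}{g_8}.
\end{equation}
The first term is the reducible anomalous amplitude, and the octet Lagrangian
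(\ref{Lodd}) gives $m=g_8(2a_3-a_2)$ \cite{BEP,ENP}. The choice $a_i=1$ yields
$A=5$. The NA48/2 measurement is instead compatible with the reducible term
alone, $A\simeq2$ \cite{NA48}.

Since $m$ will turn out to be small, we keep the 27-plet in it. Put
$U=e^{i\Phi}$, with $\Phi_{dd}=-\Phi_{uu}$ for the $\pi^0$, and let $\hat Q$ be
the charge matrix. To the order needed,
\[
L=-d\Phi+\tfrac i2[\Phi,d\Phi],\qquad U^\dg\hat QU=\hat Q-i[\Phi,\hat Q].
\]
Consider the two-form $\la t^aL\ra\la t^b\{N,L\}\ra+(a\leftrightarrow b)$. Up to
an exact form, its $K^+\pi^+\pi^0$ part is a multiple of
$\Omega=\Phi_{us}\,d\Phi_{du}\,d\Phi_{uu}$:
\begin{center}
\begin{tabular}{c|cc}
 & $N=\hat Q$ & $N=U^\dg\hat QU$\\ \hline
$Q_1$ & $2i\Omega$ & $0$\\
$Q_2$ & $0$ & $i\Omega$
\end{tabular}
\end{center}
The operators $K_1$ contain at least four mesons. Because of the factor $1/2$ in
$\cJ_3$, the contributions of $K_2[Q_1]$ and $K_3[Q_2]$ to $m$ are in the ratio
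$4:1$. The factorized $Q_-$ has $m=1$, so they equal $-4/3$ and $-1/3$. Hence
\begin{equation}
\begin{aligned}
m={}&-\tfrac43(C_1+I_2C_2)-\tfrac13(C_2+I_3C_1)-I_PC_2\\
&-2C_3-C_4-2C_5-256\pi^2B_0^2C_2^WC_6 .
\end{aligned}
\end{equation}
Keeping only $C_1$, $C_2$ and the long-distance part of the integrals, this becomes
\begin{equation}
m=-\tfrac13(C_2+4C_1)-\left(\tfrac43C_2-\tfrac56C_1\right)\xi .
\label{m}
\end{equation}
For $C_2>0>C_1$ the correction is negative. The exchange that increases $g_8$
therefore lowers the direct magnetic amplitude.

The following numbers are only an illustration, because they extend the
low-energy limit up to the matching scale. For the typical values $C_1=-0.4$ and
$C_2=1.2$ \cite{BBL}, Eq.~(\ref{m}) gives $m\simeq0.13-1.9\,\xi$. With the measured
$g_8$ and $0\le\xi\le0.4$, that is $\Lambda\le0.74$ GeV, $A$ lies between $1.6$ and
$2.1$, close to the observed value. For $|C_6|=0.02$, $B_0=1.9$ GeV and the model
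value of $C_2^W$, the operator $Q_6$ shifts $A$ by less than $0.2$. Terms of
$O(p^6)$ and the reducible 27-plet amplitude have been left out.

A prediction with a controlled error needs the kernels between the limits
(\ref{thm}) and (\ref{UV}). We have not calculated them in that region.

\paragraph{Conclusions}
\begin{enumerate}
\item[i.] Through next-to-leading order in $1/N_C$, the anomalous octet couplings
are given by (\ref{final}). Together with the three 27-plet couplings, their
non-factorizable parts depend on only four kernels.
\item[ii.] The anomaly determines more than the factorizable terms. It fixes the
four kernels at zero momentum, Eq.~(\ref{thm}), with no free parameter. For $Q_2$
this limit is exact at $N_C=3$.
\item[iii.] Contrary to the conclusion of Ref.~\cite{BEP}, $Q_6$ has a factorizable
part of odd intrinsic parity at $O(p^4)$, Eq.~(\ref{Q6}). At leading order it is
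proportional to $C_2^W$ and contributes only to $a_2$.
\item[iv.] For $Q_-$, the leading long-distance correction reduces all four $a_i$,
by different amounts. This gives a dynamical reason for the expectation
$a_i<1$.
\item[v.] The same correction lowers the direct magnetic amplitude of
$K^+\to\pi^+\pi^0\gamma$, in qualitative agreement with experiment. The kernels at
intermediate momenta and the value of $C_2^W$ remain to be determined.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{WZW} J. Wess and B. Zumino, Phys. Lett. B37 (1971) 95;
E. Witten, Nucl. Phys. B223 (1983) 422.
\bibitem{GL} J. Gasser and H. Leutwyler, Nucl. Phys. B250 (1985) 465.
\bibitem{BEP} J. Bijnens, G. Ecker and A. Pich, Phys. Lett. B286 (1992) 341,
hep-ph/9205210.
\bibitem{BZ} W.A. Bardeen and B. Zumino, Nucl. Phys. B244 (1984) 421.
\bibitem{EKW} G. Ecker, J. Kambor and D. Wyler, Nucl. Phys. B394 (1993) 101.
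\bibitem{Cheng} H.-Y. Cheng, Phys. Rev. D42 (1990) 72.
\bibitem{DP} G. D'Ambrosio and J. Portol\'es, Nucl. Phys. B533 (1998) 494,
hep-ph/9711211.
\bibitem{CCD} L. Cappiello, O. Cat\`a and G. D'Ambrosio, Phys. Rev. D85 (2012)
015003.
\bibitem{BBG} W.A. Bardeen, A.J. Buras and J.-M. G\'erard, Phys. Lett. B192 (1987)
138.
\bibitem{BGK} J. Bijnens, J.-M. G\'erard and G. Klein, Phys. Lett. B257 (1991) 191;
J.P. Fatelo and J.-M. G\'erard, Phys. Lett. B347 (1995) 136.
\bibitem{BP} J. Bijnens and J. Prades, JHEP 01 (1999) 023, hep-ph/9811472;
JHEP 06 (2000) 035, hep-ph/0005189.
\bibitem{HPR} S. Peris and E. de Rafael, Phys. Lett. B490 (2000) 213;
T. Hambye, S. Peris and E. de Rafael, JHEP 05 (2003) 027, hep-ph/0305104.
\bibitem{CFG} R.S. Chivukula, J.M. Flynn and H. Georgi, Phys. Lett. B171 (1986)
453.
\bibitem{CENP} V. Cirigliano, G. Ecker, H. Neufeld and A. Pich, Eur. Phys. J. C33
(2004) 369, hep-ph/0310351.
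\bibitem{BGT} J. Bijnens, L. Girlanda and P. Talavera, Eur. Phys. J. C23 (2002) 539,
hep-ph/0110400. For the second variation of the WZW action see also
J.F. Donoghue and D. Wyler, Nucl. Phys. B316 (1989) 289;
J. Bijnens, A. Bramon and F. Cornet, Z. Phys. C46 (1990) 599.
\bibitem{JW} S.-Z. Jiang and Q. Wang, Phys. Rev. D81 (2010) 094037,
arXiv:1001.0315.
\bibitem{KL} R. Kaiser and H. Leutwyler, Eur. Phys. J. C17 (2000) 623.
\bibitem{BBL} G. Buchalla, A.J. Buras and M.E. Lautenbacher, Rev. Mod. Phys. 68
(1996) 1125.
\bibitem{ENP} G. Ecker, H. Neufeld and A. Pich, Nucl. Phys. B413 (1994) 321.
\bibitem{NA48} J.R. Batley et al. (NA48/2), Eur. Phys. J. C68 (2010) 75,
arXiv:1004.0494.
\end{thebibliography}

\end{document}
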